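\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.3cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\q{\mathfrak q}
\newcommand\f{\mathfrak f}
\newcommand\n{\mathfrak n}
\newcommand\z{\mathfrak z}
\newcommand\s{\mathfrak s}
\newcommand\ts{\widetilde{\mathfrak s}}
\newcommand\rr{\mathfrak r}
\newcommand\cc{\mathfrak c}
\newcommand\dd{\mathfrak d}
\newcommand\pp{\mathfrak p}
\renewcommand\a{\mathfrak a}
\renewcommand\t{\mathfrak t}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\spin{\mathfrak{spin}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Int{\operatorname{Int}}
\newcommand\md[1]{\mathbf{#1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
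\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{A short computation of the Cartan spaces of affine homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: affine homogeneous space, Cartan space, generic stabilizer, essential subalgebra}
\thanks{{\it 2020 Mathematics Subject Classification.} 14M17, 14R20}
\begin{document}
\begin{abstract}
Let $H\subset G$ be reductive groups. The Cartan space of $G/H$ is the span of the highest weights of its coordinate ring. Losev determined all these spaces by classifying the essential subalgebras of reductive Lie algebras. We give a shorter proof of his theorem. It rests on a relation between the generic stabilizers attached to two nested subalgebras, and it does not use the classifications of modules with a nontrivial generic stabilizer, of spherical subgroups, or of subgroups of complexity one.
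\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. Notation is collected in Section~\ref{S:not}.

Consider a connected reductive group $G$ with a Borel subgroup $B$ and a maximal torus $T\subset B$, and a reductive subgroup $H\subset G$. The weights of the $B$-eigenvectors in $K(G/H)$ span a subspace of $\t^*$, the {\it Cartan space} of $G/H$. It is unchanged by finite coverings, so we denote it by $\a(\g,\h)$. As $G/H$ is affine, every such eigenvector is a ratio of regular ones. The spaces $V(\lambda)^\h$ and $V(\lambda^*)^\h$ are dual, so Frobenius reciprocity gives
\begin{equation}\label{E:frob}
\a(\g,\h)=\langle\lambda : V(\lambda)^\h\ne0\rangle .
\end{equation}
Thus $\a(\g,\h)$ is stable under $\lambda\mapsto\lambda^*$ and decreases when $\h$ grows.

\begin{defi}[\cite{L}]
We call a reductive subalgebra $\h\subset\g$ {\it essential} if no proper ideal of $\h$ has the same Cartan space as $\h$. We call it {\it indecomposable} if $(\g,\h)$ is not a direct sum $(\g_1\oplus\g_2,\h_1\oplus\h_2)$ with $\h_i\subset\g_i\ne0$.
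\end{defi}

Cartan spaces are additive in direct sums. Hence the following theorem, which is \cite[Theorem 1.3]{L} with the small corrections listed in Remark~\ref{R:corr}, determines all of them.

\begin{Thm}[Losev]\label{T:main}
Let $\g$ be a reductive Lie algebra.
\begin{itemize}
\item[(a)] A reductive subalgebra $\h\subset\g$ has exactly one ideal $\h^{ess}$ that is essential in $\g$ and satisfies $\a(\g,\h^{ess})=\a(\g,\h)$. It contains every ideal of $\h$ that is essential in $\g$. For a direct sum of pairs, $(\h_1\oplus\h_2)^{ess}=\h_1^{ess}\oplus\h_2^{ess}$.
\item[(b)] Table~\ref{Tb:main} lists, up to $\Aut(\g)$, all semisimple indecomposable essential subalgebras $\h\ne0,\g$, together with their Cartan spaces.
\item[(c)] Call a semisimple subalgebra $\dd\subset\g$ \emph{admissible} if $([\g,\g],\dd)$ is a direct sum of pairs from Table~\ref{Tb:center}. For such $\dd$ put $\z=\z(\z_\g(\dd))$, and let $\z'$ be any algebraic subalgebra of $\z$.
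\begin{enumerate}
\item If $\h$ is indecomposable, essential and not semisimple, then $\dd=[\h,\h]$ is admissible.
\item For such $\h$ we have $\z(\h)\subset\z$ and $\z(\z_\g(\h))=\z$.
\item If $\z'\ne0$ and $\dd\oplus\z'$ is indecomposable, then $\dd\oplus\z'$ is essential.
\item For each $x\in\z$ there is a unique linear function $\alpha_x$ on $\a(\g,\dd)$ such that $x$ acts on every nonzero space $V(\lambda)^\dd$ as the scalar $\alpha_x(\lambda)$. The map $x\mapsto\alpha_x$ identifies $\z$ with the dual of $\a(\g,\dd)/\a(\g,\dd\oplus\z)$. This duality is the direct sum of the natural one for $\z(\g)$ and those in Table~\ref{Tb:center}.
\item $\a(\g,\dd\oplus\z')=\{\lambda\in\a(\g,\dd):\alpha_x(\lambda)=0\text{ for all }x\in\z'\}$.
\end{enumerate}
\item[(d)] Inner automorphisms do not change the Cartan space. If $\sigma\in\Aut(\g)$ preserves $\mathfrak b$ and $\t$, then $\a(\g,\sigma(\h))=\sigma(\a(\g,\h))$. For a subalgebra from the tables, its $\Aut(\g)$-class is a single $\Int(\g)$-class, with these exceptions: there are three classes in rows 8 and 9 when $\g=\so_8$, two in row 9 when $n>2$, and $\#\Aut(\h)/\Int(\h)$ in row 25.
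\end{itemize}
\end{Thm}

{\small
\begin{longtable}{|c|c|c|c|}
\caption{Essential subalgebras that are semisimple and indecomposable}\label{Tb:main}\\\hline
N&$\g$&$\h$&$\a(\g,\h)$\\\hline\endfirsthead\hline
N&$\g$&$\h$&$\a(\g,\h)$\\\hline\endhead
1&$\sl_n$&$\sl_k,\ \frac{n+2}2\le k<n$&$\langle\pi_i,\pi_{n-i};\ i\le n-k\rangle$\\\hline
2&$\sl_n$&$\sl_k\times\sl_{n-k},\ \frac n2\le k\le n-2$&$\langle\pi_i+\pi_{n-i},\pi_k,\pi_{n-k};\ i<n-k\rangle$\\\hline
3&$\sl_{2n},\ n\ge2$&$\sp_{2n}$&$\langle\pi_{2i};\ i<n\rangle$\\\hline
4&$\sp_{2n}$&$\sp_{2k},\ \frac{n+1}2\le k<n$&$\langle\pi_i;\ i\le2(n-k)\rangle$\\\hline
5&$\sp_{2n}$&$\sp_{2k}\times\sp_{2n-2k},\ \frac n2\le k<n$&$\langle\pi_{2i};\ i\le n-k\rangle$\\\hline
6&$\sp_{2n},\ n\ge4$&$\sp_{2n-4}\times\sl_2\times\sl_2$&$\langle\pi_2,\pi_4,\pi_1+\pi_3\rangle$\\\hline
7&$\sp_6$&$\sl_2\times\sl_2\times\sl_2$&$\langle\pi_2,\pi_1+\pi_3\rangle$\\\hline
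8&$\so_n,\ n\ge7$&$\so_k,\ \frac{n+2}2\le k<n$&$\langle\varepsilon_i;\ i\le n-k\rangle$\\\hline
9&$\so_{4n},\ n\ge2$&$\sl_{2n}$&$\langle\pi_{2i};\ i\le n\rangle$\\\hline
10&$\so_{4n+2},\ n\ge2$&$\sl_{2n+1}$&$\langle\pi_{2i},\pi_{2n+1};\ i\le n\rangle$\\\hline
11&$\so_9$&$\spin_7$&$\langle\pi_1,\pi_4\rangle$\\\hline
12&$\so_{10}$&$\spin_7$&$\langle\pi_1,\pi_2,\pi_4,\pi_5\rangle$\\\hline
13&$\so_7$&$G_2$&$\langle\pi_3\rangle$\\\hline
14&$\so_8$&$G_2$&$\langle\pi_1,\pi_3,\pi_4\rangle$\\\hline
15&$G_2$&$A_2$&$\langle\pi_1\rangle$\\\hline
16&$F_4$&$B_4$&$\langle\pi_1\rangle$\\\hline
17&$F_4$&$D_4$&$\langle\pi_1,\pi_2\rangle$\\\hline
18&$E_6$&$F_4$&$\langle\pi_1,\pi_5\rangle$\\\hline
19&$E_6$&$D_5$&$\langle\pi_1,\pi_5,\pi_6\rangle$\\\hline
20&$E_6$&$B_4$&$\langle\pi_1,\pi_2,\pi_4,\pi_5,\pi_6\rangle$\\\hline
21&$E_6$&$A_5$&$\langle\pi_1+\pi_5,\pi_2+\pi_4,\pi_3,\pi_6\rangle$\\\hline
22&$E_7$&$E_6$&$\langle\pi_1,\pi_2,\pi_6\rangle$\\\hline
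23&$E_7$&$D_6$&$\langle\pi_2,\pi_4,\pi_5,\pi_6\rangle$\\\hline
24&$E_8$&$E_7$&$\langle\pi_1,\pi_2,\pi_3,\pi_7\rangle$\\\hline
25&$\h\times\h$&$\h$ simple, diagonal&$\langle\pi_i^*+\pi_i';\ i\le\rk\h\rangle$\\\hline
26&$\sp_{2n}\times\sp_{2m},\ m\ge n\ge2$&$\sp_{2n-2}\times\sl_2\times\sp_{2m-2}$&$\langle\pi_2,\pi_2',\pi_1+\pi_1'\rangle$\\\hline
27&$\sp_{2n}\times\sl_2,\ n\ge2$&$\sp_{2n-2}\times\sl_2$&$\langle\pi_2,\pi_1+\pi_1'\rangle$\\\hline
\end{longtable}}

In each row of Table~\ref{Tb:center} the space $\z$ is a line spanned by $x$. The space $\a(\g,\dd)$ is all of $\t^*$ for $(\sl_{2n+1},\sl_{n+1})$ and $(\sl_{2n+1},\sp_{2n})$, and is given by Table~\ref{Tb:main} otherwise.

{\small
\begin{longtable}{|c|c|c|c|c|c|}
\caption{The pairs $(\g,\dd)$ and the functions $\alpha_x$}\label{Tb:center}\\\hline
N&$(\g,\dd)$&$x$&$\lambda$&$\alpha_x(\lambda)$&$\a(\g,\dd\oplus\z)$\\\hline
I&$(\sl_n,\sl_k)$,&$\pi^\vee_{n-k}$&$\pi_1$&$\frac kn$&$\sum_{i\le n-k}(x_i\pi_i+x_{n-i}\pi_{n-i})$ with\\
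&$\frac n2<k<n$&&&&$\sum_{i\le n-k}i(x_i-x_{n-i})=0$\\\hline
II&$(\sl_n,\sl_k\times\sl_{n-k})$,&$\pi^\vee_{n-k}$&$\pi_{n-k}$&$\frac{k(n-k)}n$&$\langle\pi_i+\pi_{n-i};\ i\le n-k\rangle$\\
&$\frac n2<k\le n-2$&&&&\\\hline
III&$(\sl_{2n+1},\sp_{2n})$,&$\pi_1^\vee$&$\pi_1$&$\frac{2n}{2n+1}$&$\sum x_i\pi_i$ with\\
&$n\ge2$&&&&$\sum_{i=0}^{n-1}(n-i)x_{2i+1}=\sum_{i=1}^nix_{2i}$\\\hline
IV&$(\so_{4n+2},\sl_{2n+1}),\ n\ge2$&$\pi^\vee_{2n+1}$&$\pi_{2n+1}$&$\frac{2n+1}4$&$\langle\pi_{2i},\pi_{2n}+\pi_{2n+1};\ i<n\rangle$\\\hline
V&$(E_6,D_5)$&$\pi_1^\vee$&$\pi_1$&$\frac43$&$\langle\pi_1+\pi_5,\pi_6\rangle$\\\hline
\end{longtable}}

\begin{Rem}\label{R:corr}
The statement differs from the arXiv version of \cite{L} in five details. In row 8 with $n=2m$ and $k=m+1$, the last generator is $\pi_{m-1}+\pi_m$ rather than $\pi_{m-1}$. Row 26 includes $m=n$. In row IV the value is $(2n+1)/4$ rather than $n+\frac12$. In (c3) one needs $\z'\ne0$, as row III shows. In (d), triality gives three classes for $\so_5$ and $\so_6$ as well as for $\so_7$.
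\end{Rem}

\begin{Rem}
The proof in \cite{L} passes through saturated and initial subalgebras. It reads stabilizers and weights from the classifications of Elashvili \cite{E}, Kr\"amer \cite{Kr}, Panyushev \cite{P2} and Schwarz \cite{S}. We know of no other proof of the whole theorem. Benoist and Kobayashi \cite{BK} and Maeda \cite{Ma} obtain related lists by descending through maximal subalgebras, but they do not compute Cartan spaces.

We keep two ideas of \cite{L}. One is that $\h^{ess}$ is generated by the generic stabilizer $\s(\g,\h)$ of $\h$ on $\g/\h$. The other is to find a large simple ideal of $\h$ by a trace argument, which goes back to \cite{AEV}. The simplification comes from the relation
\[
\s(\g,\q)/\s(\g,\h)\ \cong\ \q/\h\oplus\q/\h\qquad(\h\subset\q\subset\g),
\]
which holds for $\s(\g,\h)$-modules up to trivial summands. It forces an essential $\h$ to be close to $\q$ whenever $\s(\g,\q)$ is small. Applied to the normalizer of the large ideal, it determines the other ideals of $\h$. Applied to the projections of $\h$, it reduces arbitrary $\g$ to simple $\g$ by the single inequality \eqref{E:chain}. Saturation and the four classifications above are not needed. A finite check remains. It uses two classical lists, the Satake diagrams and Dynkin's subalgebras of index one.
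\end{Rem}

\section{Basic properties of generic stabilizers}
We identify $\g$ with $\g^*$ by the trace form of a faithful module. The link between Cartan spaces and stabilizers is the following theorem of Knop \cite[Satz 8.1, Korollar 8.2]{K} and Panyushev \cite{P1}.

\begin{Prop}\label{P:knop}
Put $\a=\a(\g,\h)$. For generic $v\in\h^\perp\cong\g/\h$, the stabilizers $\h_v$ are $H$-conjugate to each other and $G$-conjugate to $\z_\g(\a)\cap\a^\perp$.
\end{Prop}

We write $\s(\g,\h)$, or just $\s$, for such a stabilizer. It is reductive, and
\begin{equation}\label{E:rank}
\dim\a(\g,\h)=\rk\g-\rk\s .
\end{equation}
Call a simple root of $\g$ {\it black} if it is orthogonal to $\a$, and {\it white} otherwise. Since $\a$ is spanned by dominant weights, the black roots are the simple roots of $\z_\g(\a)$. So if $\s$ is semisimple, then $\a$ is spanned by the fundamental weights of the white roots.

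\begin{Rem}\label{R:elem}
We shall use three elementary facts.
\begin{enumerate}
\item The ideal of $\h$ generated by a subalgebra is the sum of its projection to $\z(\h)$ and of the simple ideals to which it projects nontrivially.
\item For reductive $\h\subset\q$, the kernel of the action of $\h$ on $\q/\h$ is an ideal of $\q$. Indeed, it is an ideal of $\h$ that commutes with a complement of $\h$.
\item The generic stabilizer on $M_1\oplus M_2$ is found by taking the generic stabilizer on $M_1$ and then its generic stabilizer on $M_2$.
\end{enumerate}
\end{Rem}

For modules over a reductive algebra, $M\sim M'$ means that they are isomorphic up to trivial summands. We write $\rk_Mx$ for the rank of the operator by which $x$ acts on $M$.

\begin{Prop}\label{P:key}
Let $\h\subset\q$ be reductive subalgebras of $\g$, and let $\q=\rr\oplus\cc$ be a decomposition into ideals with $\rr\subset\h$. One can choose $\s=\s(\g,\h)$ inside both $\ts=\s(\g,\q)$ and $\s(\q,\h)$ so that $\s\cap\rr=\ts\cap\rr$. As $\s$-modules,
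\begin{align}
\g/\h&\sim\h/\s,\label{E:slice}\\
\ts/\s&\sim2(\q/\h).\label{E:double}
\end{align}
If $\f$ is the projection of $\ts$ to $\cc$, then
\begin{equation}\label{E:ineq}
2\rk_{\q/\h}x\le\rk_\f x\qquad\text{for all }x\in\s .
\end{equation}
\end{Prop}
\begin{proof}
Write a generic $v\in\h^\perp$ as $u+w$ with $u\in\q\cap\h^\perp$ and $w\in\q^\perp$. Then $\s=\h_u\cap\q_w$, where $\h_u=\s(\q,\h)$ and $\q_w=\ts$. The ideal $\rr$ acts trivially on $\q/\h$, so it kills $u$. This proves the first assertion.

Relation \eqref{E:slice} is well known (see, for instance, \cite[Section 2]{BK}), and here is a proof. Choose $\xi_i\in\h$ so that the vectors $[\xi_i,v]$ form a basis of $[\h,v]$. Let $x\in\s$ and $v'\in\h^\perp$. Since $\dim[\h,v]$ is maximal, the vectors $[\xi_i,v+tv']$ and $[x,v']=t^{-1}[x,v+tv']$ are linearly dependent for all $t\ne0$, and hence also for $t=0$. So $[x,v']\in[\h,v]$. Thus $\s$ acts trivially on $\h^\perp/[\h,v]$, while $[\h,v]\cong\h/\s$.

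We can rewrite \eqref{E:slice} as $\g\oplus\s\sim2\h$. Likewise $\g\oplus\ts\sim2\q$ as $\ts$-modules, and therefore as $\s$-modules. Subtraction gives \eqref{E:double}. Finally, $\ts\cap\rr\subset\s$, so $\ts/\s$ is a quotient of $\ts/(\ts\cap\rr)\cong\f$. This gives \eqref{E:ineq}.
\end{proof}

The case $\rr=\h$ shows that
\begin{equation}\label{E:ideal}
\s(\g,\h)=\s(\g,\q)\cap\h\quad\text{if $\h$ is an ideal of $\q$.}
\end{equation}

\begin{proof}[Proof of part (a) of Theorem~\ref{T:main}]
This argument is Losev's. Let $\h_1$ be an ideal of $\h$. By \eqref{E:rank} and \eqref{E:ideal}, the inclusion $\a(\g,\h)\subset\a(\g,\h_1)$ is an equality exactly when the ideal $\s\cap\h_1$ of $\s$ has full rank, that is, when $\s\subset\h_1$. Hence {\it $\h$ is essential if and only if $\s$ generates $\h$ as an ideal}.

Define $\h^{ess}$ as the ideal generated by $\s$. An ideal $\h_1$ with the same Cartan space as $\h$ has $\s(\g,\h_1)=\s$, so it is essential if and only if $\h_1=\h^{ess}$. Any essential ideal $\h_1$ is generated by $\s\cap\h_1$, so it lies in $\h^{ess}$. Finally, $\s$ is additive in direct sums of pairs.
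\end{proof}

\begin{Cor}\label{C:ess}
In Proposition~\ref{P:key}, suppose that $\h$ is essential in $\g$.
\begin{enumerate}
\item We have $\h\subset\q^{ess}$. Moreover, $\h$ is essential in $\q$, and $\h\cap\cc$ is essential in $\cc$.
\item If $\f=0$, then $\h=\rr$. If $\f$ is commutative, then $\h$ is an ideal of $\q$.
\end{enumerate}
\end{Cor}
\begin{proof}
The algebra $\s$ generates $\h$ as an ideal and lies in both $\ts$ and $\s(\q,\h)$. Also $(\q,\h)=(\rr,\rr)\oplus(\cc,\h\cap\cc)$. This proves (1) and the case $\f=0$. If $\f$ is commutative, then $\s$ acts trivially on $\q/\h$ by \eqref{E:ineq}. So does the ideal $\h$ that it generates, and Remark~\ref{R:elem}(2) applies.
\end{proof}

The commutative case corresponds to \cite[Lemma 4.3]{L}.

\section{Indices and large subalgebras}
In this section $\g$ is simple. Scale the form so that $(\theta^\vee,\theta^\vee)=2$ for a long root $\theta$. Then $\tr_\g x^2=2h^\vee(\g)(x,x)$, where the dual Coxeter number $h^\vee$ equals
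\[
n,\ n-2,\ n+1,\ 4,\ 9,\ 12,\ 18,\ 30\quad\text{for}\quad\sl_n,\ \so_n\ (n\ge5),\ \sp_{2n},\ G_2,\ F_4,\ E_6,\ E_7,\ E_8 .
\]
On a simple subalgebra $\rr$, this form is $i(\rr,\g)$ times the normalized form of $\rr$. The positive integer $i(\rr,\g)$ is the Dynkin index \cite{D}. Put
\[
d(\rr)=2h^\vee(\rr)/i(\rr,\g)-h^\vee(\g),
\]
and call $\rr$ {\it large} if $\rr\ne\g$ and $d(\rr)\ge0$.

Let $x\in\s(\g,\h)$ have components $x_0$ in $\z(\h)$ and $x_j$ in the simple ideals $\h_j$ of $\h$. Taking the trace of $x^2$ in $\g\oplus\s\sim2\h$, we get
\begin{equation}\label{E:trace}
\tfrac12\tr_\s x^2=\sum_{j\ge1}d(\h_j)(x_j,x_j)-h^\vee(\g)(x_0,x_0).
\end{equation}

\begin{Lem}\label{L:large}
If $d(\h_j)\le0$ for all $j$, then $\s$ lies in the sum of the ideals with $d(\h_j)=0$. In particular, an essential subalgebra $\h\ne0,\g$ has a large ideal.
\end{Lem}
\begin{proof}
The algebra $\s$ is spanned by its rational semisimple elements. For such $x$ the left side of \eqref{E:trace} is nonnegative, and $(x_j,x_j)>0$ unless $x_j=0$.
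\end{proof}

\begin{Lem}\label{L:index}
A large subalgebra $\rr$ has Dynkin index one.
\end{Lem}
\begin{proof}
It suffices to show that $h^\vee(\rr)<h^\vee(\g)$. The orbit $O_\g$ of a highest root vector has dimension $2h^\vee(\g)-2$ (see \cite{W}), so suppose that $\dim O_\g\le\dim O_\rr$. The closure of the orthogonal projection of $O_\g$ to $\rr$ is a nonzero irreducible $R$-stable cone. It contains $O_\rr$, and so equals $\overline{O}_\rr$. Thus the two dimensions agree, and the fibers over $O_\rr$ are finite and nonempty.

Take $y\in O_\g$ over a highest root vector of $\rr$. The Borel subgroup of $R$ is connected and permutes the finitely many lines spanned by the points of that fiber, so it preserves $Ky$. Hence the orbit $Ry$ spans an irreducible $\rr$-module. But $Ry$ is dense in $O_\g$, so it spans $\g$. This contradicts $0\ne\rr\ne\g$.
\end{proof}

We now quote Dynkin's description of the simple subalgebras of index one \cite[Tables 5 and 25]{D}; for conjugacy in the exceptional algebras see also \cite{Mi}. Up to automorphisms, those in the classical algebras are
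\[
\sl_k,\sp_{2k}\subset\sl_n;\qquad\sp_{2k}\subset\sp_{2n};\qquad\so_k\ (k\ge5),\ \sl_k,\ \sp_{2k},\ \spin_7,\ G_2\subset\so_n\ (n\ge7).
\]
In the exceptional algebras, the proper ones with $2h^\vee(\rr)\ge h^\vee(\g)$ are
\begin{gather*}
A_1,A_2\subset G_2;\qquad B_3,D_4,B_4\subset F_4;\qquad A_5,D_4,B_4,D_5,F_4\subset E_6;\\
B_5,F_4,D_6,E_6\subset E_7;\qquad E_7\subset E_8,
\end{gather*}
and each of these forms one conjugacy class.

Impose $d(\rr)\ge0$ on the classical list, and note that triality takes $\sp_4,\spin_7\subset\so_8$ to $\so_5,\so_7$. It follows that the large subalgebras are those in Tables~\ref{Tb:sym} and~\ref{Tb:rest}. There $\cc=\z_\g(\rr)$, and $\n=\rr\oplus\cc$ is the normalizer of $\rr$.

{\small
\begin{longtable}{|c|c|c|c|c|c|}
\caption{Large subalgebras with $(\g,\n)$ symmetric}\label{Tb:sym}\\\hline
&$\g$&$\rr$&$\cc$&$\s(\g,\n)$&$\a(\g,\n)$\\\hline
S1&$\sl_{k+l}$&$\sl_k,\ k\ge l\ge1,\ k\ge2$&$\gl_l$&see below&$\langle\pi_i+\pi_i^*;\ i\le l\rangle$\\\hline
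S2&$\sp_{2k+2l}$&$\sp_{2k},\ k+1\ge l\ge1$&$\sp_{2l}$&$\sp_{2|k-l|}\times\sl_2^{\min(k,l)}$&row 5\\\hline
S3&$\so_{k+l}$&$\so_k,\ k-2\ge l\ge1$&$\so_l$&$\so_{k-l}\subset\rr$&row 8\\\hline
S4&$\sl_{2m}$&$\sp_{2m},\ m\ge2$&0&$\sl_2^m$&row 3\\\hline
S5&$\so_{4m}$&$\sl_{2m},\ m\ge2$&$\t_1$&$\sl_2^m$&row 9\\\hline
S6&$\so_{4m+2}$&$\sl_{2m+1},\ m\ge2$&$\t_1$&$\sl_2^m\times\t_1$&row IV\\\hline
S7&$G_2$&$A_1$&$A_1$&0&$\t^*$\\\hline
S8&$F_4$&$B_4$&0&$B_3$&row 16\\\hline
S9&$E_6$&$F_4$&0&$D_4$&row 18\\\hline
S10&$E_6$&$D_5$&$\t_1$&$A_3\times\t_1$&row V\\\hline
S11&$E_6$&$A_5$&$A_1$&$\t_2$&row 21\\\hline
S12&$E_7$&$E_6$&$\t_1$&$D_4$&row 22\\\hline
S13&$E_7$&$D_6$&$A_1$&$A_1^3$&row 23\\\hline
S14&$E_8$&$E_7$&$A_1$&$D_4$&row 24\\\hline
\end{longtable}}

The last column refers to the spaces written in Tables~\ref{Tb:main} and~\ref{Tb:center}. The last two columns are the classical data of symmetric pairs, see \cite[Table 9]{OV} and \cite[\S26]{T}. Namely, $\s(\g,\n)$ is the centralizer in $\n$ of a Cartan subspace. The space $\a(\g,\n)$ is spanned by the $\pi_i$ for the white nodes of the Satake diagram that carry no arrow, and by the $\pi_i+\pi_j$ for the nodes joined by an arrow. In matrix terms:
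\begin{itemize}
\item In S1, $\s(\g,\n)$ consists of the traceless matrices $\diag(A,D,D)$ with $A\in\gl_{k-l}$ and $D$ diagonal of size $l$.
\item For $\sp(U)\times\sp(W)$ with $\dim U\ge\dim W$, there are orthogonal decompositions $W=\bigoplus E_j$ and $U=U'\oplus\bigoplus E_j$ with $\dim E_j=2$. The stabilizer is $\sp(U')\times\prod\sp(E_j)$.
\item In S4--S6 the stabilizer is block diagonal in $\sp_{2m}$, $\gl_{2m}$, $\gl_{2m+1}$, respectively. This also holds in S6 for $m=1$.
\end{itemize}

{\small
\begin{longtable}{|c|c|c|c|c|}
\caption{The remaining large subalgebras}\label{Tb:rest}\\\hline
&$\g$&$\rr$&the $\rr$-module $\g/\n$&$p$\\\hline
N1&$\sl_{2m+j},\ j=1,2$&$\sp_{2m},\ m\ge2$&$\sl_{2m}/\sp_{2m}+j(\tau+\tau^*)$&\\\hline
N2&$\so_{2m+j},\ j=1,2$&$\sl_m,\ m\ge3$&$\so_{2m}/\gl_m+j(\tau+\tau^*)$&\\\hline
N3&$G_2$&$A_2$&$\tau+\tau^*$&\\\hline
N4&$\so_{7+j},\ 0\le j\le3$&$G_2$&$(j+1)\cdot\md7$&$j+1$\\\hline
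N5&$\so_{8+j},\ 1\le j\le4$&$\spin_7$&$\md7+j\cdot\md8$&$j$\\\hline
N6&$F_4$&$D_4$&$\md8+\md8'+\md8''$&1\\\hline
N7&$E_6$&$B_4$&$\md9+2\cdot\md{16}$&2\\\hline
N8&$F_4$&$B_3$&$2\cdot\md7+2\cdot\md8$&3\\\hline
N9&$E_6$&$D_4$&$2(\md8+\md8'+\md8'')$&4\\\hline
N10&$E_7$&$F_4$&$3\cdot\md{26}$&4\\\hline
N11&$E_7$&$B_5$&$\md{11}+2\cdot\md{32}$&\\\hline
\end{longtable}}

The modules in N6--N11 come from restriction along $B_3\subset D_4\subset B_4\subset F_4\subset E_6\subset E_7$ and $B_5\subset D_6\subset E_7$. The number $p$ is explained in Step 5 below.

\section{Classification of essential subalgebras}
We begin with the only stabilizers that we need for couplings of $\sl_2$.

\begin{Lem}\label{L:sl2}
The subalgebras in rows 6, 7, 26, 27 are essential. Their stabilizers $\s$ are, respectively,
\[
\sp_{2n-8}\times\t_1,\qquad\t_1,\qquad\sp_{2n-4}\times\sp_{2m-4}\times\t_1,\qquad\sp_{2n-4}\times\t_1.
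\]
\end{Lem}
\begin{proof}
Let $E$ be a symplectic plane. A generic element of $U\otimes E$ splits $U=U'\oplus E$. It reduces $\sp(U)\times\sp(E)$ to $\sp(U')\times\sp(E)$, with the last factor embedded diagonally.

In rows 6 and 7 the module $\g/\h$ is $U\otimes E_1+U\otimes E_2+E_1\otimes E_2$. Using the last and then the first summand, we are left with $\sp(U')\times\sp(E)$ acting on $U'\otimes E+E\otimes E\sim U'\otimes E+\sp(E)$. In rows 26 and 27 the modules are $U_1\otimes E+U_2\otimes E+\sp(E)$ and $U\otimes E+\sp(E)$. In all cases, use the remaining tensor products in the same way. The adjoint summand then cuts $\sp(E)$ down to $\t_1$, which projects nontrivially to every simple ideal of $\h$.
\end{proof}

\begin{Prop}\label{P:simple}
Let $\g$ be simple. Its essential subalgebras $\h\ne0,\g$ are those in rows 1--24 of Table~\ref{Tb:main} and the subalgebras $\dd\oplus\z$ of Table~\ref{Tb:center}.
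\end{Prop}
\begin{proof}
By Lemma~\ref{L:large}, such $\h$ has a large ideal $\rr$. Then $\rr\subset\h\subset\n$. For each $\rr$ in Tables~\ref{Tb:sym} and~\ref{Tb:rest} we find all essential $\h$ in this range. We apply Proposition~\ref{P:key} and Corollary~\ref{C:ess} with $\q=\n$, so that $\ts=\s(\g,\n)$ and $\f$ is its projection to $\cc$.

\smallskip
{\it Step 1: S3--S5, S7--S9, S11--S14.} We claim that $\f=0$. In S3 this is part of the table. In S11 it follows from Lemma~\ref{L:large}, since $d(A_5)=0>d(A_1)$. In S13 the algebra $\ts=A_1^3$ is the commutant of a Levi subalgebra of $E_7$, so $\frac12\tr_{\ts}x^2=2(x,x)$ on $\ts$. Since $d(D_6)=2>d(A_1)$, formula \eqref{E:trace} shows that rational elements of $\ts$ have zero component in $\cc$. In the other cases $\ts$ has no nonzero homomorphism to $\cc$.

Thus $\h=\rr$, and this subalgebra is essential exactly when $\ts\ne0$. We get rows 3, 8, 9, 16, 18 and 21--24.

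\smallskip
{\it Step 2: S6, S10.} Here $\dim\cc=1$ and $d(\rr)>0$. The left side of \eqref{E:trace} vanishes on the center of $\ts$, so this center does not lie in $\rr$. Therefore $\s(\g,\rr)=[\ts,\ts]$, and both $\rr$ and $\n$ are essential. We get rows 10, 19, IV and V.

\smallskip
{\it Step 3: S1.} The algebra $\f$ is commutative, so $\h$ is an ideal of $\n=\sl_k\times\sl_l\times\t_1$ and $\s=\ts\cap\h$. The ideals $\sl_k$, $\sl_k\times\sl_l$ (for $l\ge2$) and $\sl_k\times\t_1$ cut out of $\ts$ the matrices with $D=0$, with $\tr D=0$, and with $D$ scalar, respectively.

So the first ideal has $\s=\sl_{k-l}$ and is essential exactly when $k\ge l+2$. The second is always essential. The third, and $\n$ itself, are essential exactly when $k>l$, because for $k=l$ the algebra $\ts$ projects trivially to $\t_1$. We get rows 1, 2, I and II.

\smallskip
{\it Step 4: S2.} Write $\cc=\sp(W)$ and $\h'=\h\cap\cc$. If $\h'=0$, then $\s=\ts\cap\rr$ is $\sp_{2k-2l}$ for $k>l$ and zero otherwise. This gives row 4. The case $\h'=\cc$ gives row 5.

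Otherwise $\h'$, being essential in $\cc$, has an ideal $\sp(W_1)$ that is large in $\cc$. Here $W=W_1\oplus W_2$ with both summands nonzero. Then $\h'\subset\sp(W_1)\times\sp(W_2)$, so $\n/\h$ contains $W_1\otimes W_2$. Choose a semisimple $x\in\s$ acting nontrivially on $W$. Let $r_i$ and $z_i$ be its rank and nullity on $W_i$; these numbers are even.

Since $l\le k+1$, the algebra $\f$ is a block diagonal $\sl_2^l\subset\sp(W)$. Hence $\rk_\f x=r_1+r_2$. For nonzero $a,b$, at least two of the four numbers $\pm a\pm b$ are nonzero. So \eqref{E:ineq} gives
\[
2r_1z_2+2z_1r_2+r_1r_2\le r_1+r_2 .
\]
If one $r_i$ were zero, then $z_i\ge2$ and the other would be zero too. So $r_1,r_2\ge2$, and the inequality forces $r_1=r_2=2$ and $z_1=z_2=0$. Now $\h'\cap\sp(W_2)$ is a nonzero essential subalgebra of $\sp(W_2)=\sl_2$, so it is all of $\sl_2$ by Lemma~\ref{L:large}. With Lemma~\ref{L:sl2}, we get rows 6 and 7.

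\smallskip
{\it Step 5: N3--N10.} In N3 we have $\cc=0$ and $\s=A_1$, which is row 15.

In N4--N10 every isotypic component of the $\rr$-module $\n^\perp$ has the form $U\otimes M$, where $U$ is irreducible and orthogonal, and $\dim M\le4$, $\dim U\ge7$. The form of $\g$ is nondegenerate on this component, so $\n$ acts on it through $\so(U)\times\so(M)$. By S3, $\f$ acts trivially on $M$. Thus $\f$ acts trivially on $\n^\perp$, and $\f=0$ by Remark~\ref{R:elem}(2). Hence $\h=\rr$.

To find $\s$ we use the standard stabilizers of one generic vector. The module is written over the arrow:
\[
F_4\xrightarrow{\md{26}}D_4,\qquad
B_4\xrightarrow{\md9}D_4\xrightarrow{\md8}B_3\xrightarrow{\md8}G_2\xrightarrow{\md7}A_2\xrightarrow{\tau+\tau^*}A_1\xrightarrow{2\tau}0 .
\]
On $D_4$ we have $\md{26}\sim\md8+\md8'+\md8''$ and $\md{16}=\md8'+\md8''$. By triality, any of the three eight-dimensional modules may be used to pass to $B_3$. That module restricts to $\md7+\md1$, and the other two restrict to $\md8$. On $G_2$ we have $\md8\sim\md7$. This restricts, up to trivial summands, to $\tau+\tau^*$ on $A_2$ and to $2\tau$ on $A_1$.

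Each case therefore reduces to $G_2$ acting on $p\cdot\md7$, with $p$ as in Table~\ref{Tb:rest}. For example, N7 passes through $(D_4,2(\md8'+\md8''))$ and $(B_3,\md7+2\cdot\md8)$. So $\s=A_2$ for $p=1$, $\s=A_1$ for $p=2$, and $\s=0$ for $p\ge3$. We get rows 11--14, 17 and 20.

\smallskip
{\it Step 6: N1, N2.} Consider N1 with $j=1$. The generic stabilizer of $\n$ on $\sl_{2m}/\sp_{2m}$ consists of the matrices $\diag(X_1+t,\dots,X_m+t,-2mt)$ with $X_i\in\sl_2$ and $t\in K$. The rest of $\g/\n$ requires $X_i+(2m+1)t$ to kill a generic vector and a generic covector of the $i$-th plane. For each $t$ there is exactly one such $X_i$. So $\ts$ is a line that projects nontrivially to both $\rr$ and $\cc=\t_1$. Hence $\n$ is essential and $\s(\g,\rr)=0$. This is row III.

For $j=2$ we have $\cc=\gl_2$ and $d(\rr)=0>d(\sl_2)$. So $\f=0$ by Lemma~\ref{L:large}, and $\h=\rr$. By Corollary~\ref{C:ess}(1), $\rr$ would be essential in $\sl_{2m+1}$, and we have just seen that it is not.

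In N2 we have $\n=\gl_m\times\so_j\subset\so_{2m}\times\so_j$. The essential part of the last algebra is $\so_{2m}$ by Step 1, so $\h\subset\gl_m$. The generic stabilizer of $\gl_m$ on $\so_{2m}/\gl_m$ consists of blocks $\sl_2$ and at most one block $\gl_1$. A generic vector and covector reduce it to zero. So $\gl_m^{ess}=0$ in $\g$, and there is no essential $\h$.

\smallskip
{\it Step 7: N11.} Here $\dim\cc=133-55-75=3$, so $\n=B_5\times A_1\subset D_6\times A_1$. By Step 1 the essential part of the last algebra is $D_6$. Hence $\h=B_5$. Let $x\in\s$ be nonzero and semisimple. Relation \eqref{E:double} for $\q=D_6$ gives $2\rk_{\md{11}}x\le\rk_{A_1^3}x\le6$. So $x$ has just two nonzero eigenvalues $\pm a$ on $\md{11}$. Its eigenvalues are then $0,\pm a$ on $\h$, but $\pm a/2$ on $\md{32}$. This contradicts \eqref{E:slice}.
\end{proof}

We turn to arbitrary $\g=\z(\g)\oplus\g_1\oplus\dots\oplus\g_k$, where the $\g_i$ are simple. As in \cite{Mk} and \cite{AC}, we regard $\h$ as glued from its projections to the $\g_i$.

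\begin{Prop}\label{P:general}
Let $\h\ne0$ be essential and indecomposable. If $\h$ is semisimple, then $\g$ is simple or $(\g,\h)$ is in rows 25--27. If $\h$ is not semisimple, then $\dd=[\h,\h]$ is admissible and $\z(\h)\subset\z$.
\end{Prop}
\begin{proof}
Let $\h_i$ be the projection of $\h$ to $\g_i$. Put $\s_i=\s(\g_i,\h_i)$ and $\widehat\h=\z(\g)\oplus\bigoplus\h_i$. We have $\h\subset\widehat\h^{ess}=\z(\g)\oplus\bigoplus\h_i^{ess}$, so every $\h_i$ is essential in $\g_i$.

For a simple ideal $\pp\subset\h$, let $m(\pp)$ be the number of the $\g_i$ to which it projects nontrivially. Call $\pp$ {\it shared} if $m(\pp)\ge2$, and suppose first that shared ideals exist. Let $\rr$ be the sum of $\z(\h)$ and the simple ideals that are not shared. Let $\cc_i\subset\h_i$ be the sum of the projections of the shared ideals. Put $\cc=\bigoplus\cc_i$ and $\q=\rr\oplus\cc$. As $\h$-modules,
\[
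\cc\cong\bigoplus m(\pp)\,\pp,\qquad\q/\h\cong\bigoplus(m(\pp)-1)\,\pp,
\]
where $\pp$ runs over the shared ideals. Choose $x\in\s$ with a nonzero component in each of them. By \eqref{E:ineq},
\begin{equation}\label{E:chain}
\rk_\cc x\le2\rk_{\q/\h}x\le\rk_\f x\le\rk_\cc x .
\end{equation}
So equality holds throughout. The first equality says that $m(\pp)=2$ for all shared $\pp$. The last says that $x$ acts trivially on $\cc/\f$. The projection of $x$ to $\cc$ lies in $\f$ and generates $\cc$ as an ideal, so $\f=\cc$ by Remark~\ref{R:elem}(2). Since $\q$ is an ideal of $\widehat\h$, it follows from \eqref{E:ideal} that each $\s_i$ projects onto $\cc_i$.

Suppose that $\cc_i\ne0$ and $\h_i\ne\g_i$. The algebra $\s_i$ contains no nonzero ideal of $\h_i$, for such an ideal would act trivially on $\g_i/\h_i$. As $[\s_i,\s_i]$ projects onto $\cc_i$, we get $\cc_i\ne[\h_i,\h_i]$. So $[\h_i,\h_i]$ is not simple, and it occurs in row 2, 5, 6 or 7. In rows 2, 6 and 7 the algebra $[\s_i,\s_i]$ is a proper subalgebra of the first factor, which is impossible. In row 5 it can project onto a factor only if that factor is $\sl_2$.

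Thus for $\cc_i\ne0$ the triple $(\g_i,\h_i,\cc_i)$ is either $(\g_i,\g_i,\g_i)$ or $(\sp_{2n},\sp_{2n-2}\times\sl_2,\sl_2)$. In both cases $\h_i$ is semisimple and $\cc_i$ is simple. So the two ideals $\g_i$ met by a shared ideal form a direct summand of the pair $(\g,\h)$. This gives rows 25--27.

If no ideal is shared, then $[\h,\h]=\bigoplus[\h_i,\h_i]$, and each pair $(\g_i,\h_i)$ with $\h_i$ semisimple is a direct summand of $(\g,\h)$. For semisimple $\h$ this makes $\g$ simple. Otherwise no $\h_i$ is semisimple, and Proposition~\ref{P:simple} gives the assertion.
\end{proof}

Row 25 is essential, because there $\s$ is a Cartan subalgebra of $\h$. This completes the list in part (b) and proves (c1). It also proves (c2), since $\z(\h)\subset\z$ implies $\z_\g(\h)=\z_\g(\dd)$.

\section{Computation of the Cartan spaces}
\begin{proof}[End of the proof of part (b)]
Row 25 is a symmetric pair. In rows 2 (for $2k=n$), 3, 5, 8, 9, 16, 18 and 21--24, the subalgebra $\h$ is the essential part of a symmetric subalgebra $\n$. In all these rows the Satake diagram gives the answer.

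Next come the other rows in which $\s$ is semisimple. Here it is enough to locate the black roots.
\begin{itemize}
\item In rows 1, 10 and 19 we have $\s=[\ts,\ts]$ and $\a(\g,\h)\supset\a(\g,\n)$. So the black roots are the same as for $\n$.
\item In row 4 the algebra $\s=\sp_{4k-2n}$ contains a long root vector. So the last $2k-n$ roots are black.
\item In rows 11--15, $\s$ is $A_2,A_1,A_2,A_1,A_1$, so $\dim\a(\g,\h)$ is $2,4,1,3,1$. All the fundamental modules listed have invariants. Indeed, the spin module of $\so_9$ and the half-spin modules of $\so_{10}$ restrict to $\spin_7$ as $\md8+\md7+\md1$. This algebra fixes a vector in $K^9$, and two vectors in $K^{10}$, hence one in $\bigwedge^2K^{10}$. The eight-dimensional modules of $\so_7$ and $\so_8$ restrict to $G_2$ as $\md7+\md1$, and $\md7$ restricts to $A_2$ as $\tau+\tau^*+\md1$.
\item In row 17 we have $\s=A_2$, and root 1 is white because $D_4\subset B_4$. So the black roots are 3 and 4.
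\item In row 20 there is one black root, and it is fixed by $\lambda\mapsto\lambda^*$. Root 6 is white because $B_4\subset D_5$. So the black root is 3.
\end{itemize}

In row 2 with $2k>n$, the rank of $\s$ is one less than that of $\ts$, and $\bigwedge^kK^n$ has an invariant. So $\a(\g,\h)=\a(\g,\n)\oplus K\pi_k$.

In rows 6, 7, 26 and 27, Lemma~\ref{L:sl2} gives the dimensions $3,2,3,2$. It remains to see that the listed weights lie in $\a(\g,\h)$. For $\pi_2$, $\pi_2'$ and $\pi_4$ this follows from row 5, applied to a larger subalgebra. In rows 26 and 27 the module $V(\pi_1+\pi_1')$ contains $E\otimes E$, which has an invariant. In rows 6 and 7 we have $\dim V(\pi_2)^\h=2$ and $\g^\h=0$. Since $\bigwedge^2V(\pi_2)=V(\pi_1+\pi_3)\oplus\g$, the module $V(\pi_1+\pi_3)$ has an invariant.
\end{proof}

\begin{proof}[End of the proof of part (c)]
Write $\dd=\bigoplus\dd_i$ and $\z=\z(\g)\oplus\bigoplus\z_i$, with $\dd_i,\z_i\subset\g_i$. Each $\z_i$ is a line, and $\dd_i\oplus\z_i$ is essential by Proposition~\ref{P:simple}.

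\smallskip
{\it Step 1.} Put $\s_i=\s(\g_i,\dd_i\oplus\z_i)$. The algebra $\z(\g)\oplus\bigoplus\s_i$ projects onto $\z$. By \eqref{E:ideal}, the preimage of $\z'$ in it is $\s=\s(\g,\dd\oplus\z')$. Under the hypotheses of (c3), $\z'$ projects onto each $\z_i$, since otherwise $(\g_i,\dd_i)$ would split off. So $\s$ projects onto $\z'$ and onto each $\s_i$. Hence it generates $\dd\oplus\z'$ as an ideal, which proves (c3).

\smallskip
{\it Step 2.} Let $\Gamma$ be the set of pairs $(\lambda,\chi)$ such that $\chi$ is a weight of $\z$ on $V(\lambda)^\dd$. It is closed under addition, because the Cartan product of nonzero vectors is nonzero. It is also closed under $(\lambda,\chi)^*=(\lambda^*,-\chi)$. Let $L\subset\t^*\oplus\z^*$ be its span, and let $L'\subset L$ be the subspace where $\chi|_{\z'}=0$.

The subspace $L'$ is rational, so it is spanned by differences $\gamma_1-\gamma_2\in L'$ with $\gamma_1,\gamma_2\in\Gamma$. Such a difference equals $(\gamma_1+\gamma_2^*)-(\gamma_2+\gamma_2^*)$, and both terms lie in $\Gamma\cap L'$. By \eqref{E:frob}, the space $\a(\g,\dd\oplus\z')$ is therefore the projection of $L'$ to $\t^*$.

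\smallskip
{\it Step 3.} For a single pair from Table~\ref{Tb:center} we have $\dim\z=1$ and $\a(\g,\dd\oplus\z)\ne\a(\g,\dd)$. By Step 2, $L$ neither contains $0\oplus\z^*$ nor lies in $\t^*\oplus0$. So $L$ is the graph of a linear surjection $\a(\g,\dd)\to\z^*$. The same is clear for $(\z(\g),0)$. It follows in general, because the set $\Gamma$ of a direct sum is the product of those of the summands. Define $\alpha_x(\lambda)$ as the value at $x$ of the image of $\lambda$. Step 2 now gives (c5) and the duality in (c4).

\smallskip
{\it Step 4.} It remains to fill in Table~\ref{Tb:center}. In rows II, IV and V, the algebra $\dd\oplus\z=\z_\g(x)$ is a symmetric Levi subalgebra, and Table~\ref{Tb:sym} gives its Cartan space. Here $\dd$ kills the highest vector of $V(\lambda)$, so $\alpha_x(\lambda)=\lambda(x)$.

In row I, the invariants $e_1\wedge\dots\wedge e_i$ and duality give $\alpha_x(\pi_i)=-\alpha_x(\pi_{n-i})=ik/n$ for $i\le n-k$. In row III, let $\omega$ be the invariant bivector of $\sp_{2n}$. The invariants $\omega^i$ and $e_1\wedge\omega^i$ give $\alpha_x(\pi_{2i})=-\frac{2i}{2n+1}$ and $\alpha_x(\pi_{2i+1})=\frac{2(n-i)}{2n+1}$. In both rows the last column is $\ker\alpha_x$.
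\end{proof}

\begin{proof}[Proof of part (d)]
The first two assertions follow from \eqref{E:frob} by transport of structure.

The number of $\Int(\g)$-classes is the index in $\Aut(\g)/\Int(\g)$ of the image of the stabilizer of $\h$. The listed subalgebras of $\sl_n$ are stable under $x\mapsto-x^T$. In rows 8 and 12, $\h$ commutes with the reflection in a nonisotropic invariant vector. In rows 10, 19 and 21 it is stable under the Chevalley involution, which is outer there. In rows 14, 18 and 20 it is fixed by the diagram automorphisms, and in row 26 with $m=n$ it is stable under the exchange of the factors.

This leaves $\so_5,\so_6,\so_7\subset\so_8$ and rows 9 and 25. In the first three cases triality moves the Cartan space, so the index is three. Row 9 with $n=2$ is a triality image of $\so_6$. In row 9 with $n>2$ the diagram automorphism moves the Cartan space, so the index is two. In row 25 the $\Aut(\g)$-class consists of the graphs of the automorphisms of $\h$. Two graphs are $\Int(\g)$-conjugate exactly when the automorphisms agree modulo $\Int(\h)$.
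\end{proof}

\section{Conventions and notation}\label{S:not}
Groups and their Lie algebras are denoted by matching Latin and Gothic letters. Subalgebras, ideals, modules and homomorphisms are algebraic, and a reductive subalgebra is the Lie algebra of a reductive subgroup. A point is {\it generic} if it lies in a suitable dense open set. A semisimple element is {\it rational} if its eigenvalues on all modules are rational.

\begin{longtable}{p{3.3cm}p{11.7cm}}
$\z(\h)$, $\z_\g(\h)$&the center of $\h$ and its centralizer in $\g$\\
$\Aut(\g)$, $\Int(\g)$&the automorphism group and the subgroup of inner automorphisms\\
$\t_r$&the Lie algebra of an $r$-dimensional torus\\
$V(\lambda)$, $\lambda^*$&the simple module of highest weight $\lambda$, and the highest weight of its dual\\
$M^\h$, $jM$&the invariants of $\h$ in $M$, and the sum of $j$ copies of $M$\\
$\tau$, $\varepsilon_i$&the tautological module of a classical algebra and its standard weights\\
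$\md7,\md8,\dots$&simple modules, named by their dimensions\\
$\pi_i$, $\pi_i^\vee$&fundamental weights and coweights; a prime refers to the second simple ideal
\end{longtable}

Simple roots are numbered as in \cite{OV}. In $E_n$ the nodes $1,\dots,n-1$ form a chain, and node $n$ is joined to node $n-3$. In $F_4$ and $G_2$ the first root is short.

Subalgebras of classical algebras are embedded by $\tau$ plus a trivial module, with the following exceptions in $\so_n$: we use $\tau+\tau^*$ for $\sl_k$ and $\sp_{2k}$, the module $\md7$ for $G_2$, and the spin module of $\so_7$ for $\spin_7$. In row 9 we take the commutant of the centralizer of $\pi_{2n}^\vee$. Products are block diagonal, except that in rows 26 and 27 the factor $\sl_2$ is embedded diagonally in the two simple ideals. The subalgebras $\h$, $\dd$, $\rr$ of exceptional algebras in the tables have Dynkin index one.

\begin{thebibliography}{AEV}
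\bibitem[AEV]{AEV} E.M. Andreev, E.B. Vinberg, A.G. Elashvili, {\it Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. 1 (1967), 257--261.
\bibitem[AC]{AC} I.V. Arzhantsev, O.V. Chuvashova, {\it Classification of affine homogeneous spaces of complexity one}, Sb. Math. 195 (2004); arXiv:math/0408101.
\bibitem[BK]{BK} Y. Benoist, T. Kobayashi, {\it Tempered homogeneous spaces III}, J. Lie Theory 31 (2021); arXiv:2009.10389.
\bibitem[D]{D} E.B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.
\bibitem[E]{E} A.G. Elashvili, {\it Canonical form and stationary subalgebras of points of general position for simple linear Lie groups}; {\it Stationary subalgebras of points of the common state for irreducible linear Lie groups}, Funct. Anal. Appl. 6 (1972), 44--53 and 139--148.
\bibitem[K]{K} F. Knop, {\it Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.
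\bibitem[Kr]{Kr} M. Kr\"amer, {\it Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979), 129--153.
\bibitem[L]{L} I.V. Losev, {\it Computation of the Cartan spaces of affine homogeneous spaces}, arXiv:math/0606101; published as {\it Calculating Cartan spaces for affine homogeneous spaces}, Sb. Math. 198 (2007), 1407--1431.
\bibitem[Ma]{Ma} K. Maeda, {\it Classification of reductive homogeneous spaces satisfying strict inequality for Benoist--Kobayashi's $\rho$ functions}, arXiv:2601.03049.
\bibitem[Mk]{Mk} I.V. Mikityuk, {\it On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces}, Math. USSR-Sb. 57 (1987), 527--546.
\bibitem[Mi]{Mi} A.N. Minchenko, {\it The semisimple subalgebras of exceptional Lie algebras}, Trans. Moscow Math. Soc. (2006), 225--259.
\bibitem[OV]{OV} A.L. Onishchik, E.B. Vinberg, {\it Lie groups and algebraic groups}, Springer, 1990.
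\bibitem[P1]{P1} D.I. Panyushev, {\it Complexity and rank of homogeneous spaces}, Geom. Dedicata 34 (1990), 249--269.
\bibitem[P2]{P2} D.I. Panyushev, {\it Complexity of quasiaffine homogeneous varieties, $t$-decompositions, and affine homogeneous spaces of complexity 1}, Adv. Soviet Math. 8 (1992), 151--166.
\bibitem[S]{S} G.W. Schwarz, {\it Representations of simple Lie groups with regular rings of invariants}, Invent. Math. 49 (1978), 167--191.
\bibitem[T]{T} D.A. Timashev, {\it Homogeneous spaces and equivariant embeddings}, Springer, 2011; arXiv:math/0602228.
\bibitem[W]{W} W. Wang, {\it Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. 127 (1999), 935--936.
\end{thebibliography}
\end{document}
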